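\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Mayer-Vietoris property]{A short proof of the Mayer-Vietoris property for relative symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Varolgunes' Mayer-Vietoris theorem for relative symplectic cohomology, over the Novikov ring and in any closed symplectic manifold. We show that compact subsets satisfy descent whenever they admit cutoff functions with arbitrarily small Poisson brackets. Barriers and involutive maps both provide such functions. The Hamiltonians in the proof are given by one explicit formula, which works for any number of subsets, and are made non-degenerate by one common generic perturbation.
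\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Following a proposal of Seidel \cite{Se}, Varolgunes \cite{V} attached Floer theoretic invariants to compact subsets of a closed symplectic manifold, and found conditions under which the invariant of a union can be recovered from the pieces. His theorem implies the non-displaceable fiber theorem of Entov-Polterovich \cite{EP}, and it is an ingredient in the ideal-valued measures of \cite{DGPZ}. Its proof rests on a simple idea about Floer solutions of zero energy, followed by a long construction of Hamiltonians to which the idea applies. The purpose of this paper is to replace that construction by a formula.

\subsection{Relative symplectic cohomology}

Let $(M,\omega)$ be a closed symplectic manifold. The Novikov ring $\Lambda_{\geq 0}$ consists of the series $\sum c_iT^{\alpha_i}$ with $c_i\in\mathbb{Q}$ and $0\leq\alpha_i\to\infty$. It is a local ring with maximal ideal $\Lambda_{>0}$ and residue field $\mathbb{Q}$. For compact $K\subset M$, the relative symplectic cohomology $SH_M(K)$ is the homology of a $\mathbb{Z}/2$-graded complex $SC_M(K)$ over $\Lambda_{\geq 0}$. Inclusions of compact sets induce restriction maps.

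Write $[n]=\{1,\ldots,n\}$, where $n\geq 2$. For subsets $K_1,\ldots,K_n$ of $M$ we use the notation
\[
K_I=\bigcap_{i\in I}K_i\quad\text{for }\varnothing\neq I\subset[n],\qquad K_\varnothing=\bigcup_{i\in[n]}K_i.
\]
When the $K_i$ are compact, the complexes $SC_M(K_I)$ form a homotopy coherent cube, whose total complex is denoted by $SC_M(K_1,\ldots,K_n)$. The subsets satisfy \textbf{descent} when this complex is acyclic. The definitions are recalled in Section \ref{s3}.

\subsection{Mayer-Vietoris property}

A \textbf{compact domain} is a compact codimension $0$ submanifold with boundary.

\begin{definition}
Compact domains $D_1,D_2\subset M$ \textbf{have a barrier} if their boundaries meet transversally in a possibly empty manifold $Z$, and the inclusion of $Z=Z\times\{0\}$ extends to an embedding $Z\times[-\epsilon,\epsilon]\to M$ such that
\begin{itemize}
\item each slice $Z\times\{r\}$ is coisotropic,
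\item along $Z$, the vector field $\partial_r$ points strictly out of both $D_1$ and $D_2$.
\end{itemize}
\end{definition}

These are the two results that we reprove. The first is the main theorem of \cite{V}.

\begin{theorem}[{\cite[Theorems 1.3.2 and 4.5.2]{V}}]\label{tmain}
For $i=1,2$, let $K_i$ be the intersection of a decreasing, possibly constant, sequence of compact domains $D_i^1\supset D_i^2\supset\cdots$. Suppose that $D_1^k,D_2^k$ have a barrier for every $k$. Then $K_1,K_2$ satisfy descent, and there is an exact triangle
\[
\xymatrix{
SH_M(K_1\cup K_2)\ar[r]&SH_M(K_1)\oplus SH_M(K_2)\ar[dl]\\ SH_M(K_1\cap K_2)\ar[u]^{[1]}}
\]
in which the two maps of degree zero are given, up to signs, by restriction.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3.4]{V}}]\label{tinv}
Let $\pi:M\to B$ be a smooth map to a manifold such that all pullbacks of smooth functions on $B$ Poisson commute. Then $\pi^{-1}(Y_1),\ldots,\pi^{-1}(Y_n)$ satisfy descent for all closed $Y_1,\ldots,Y_n\subset B$.
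\end{theorem}

We deduce both from one criterion. Below, $\|\cdot\|$ is the uniform norm.

\begin{definition}
Let $U$ be an open neighborhood of a compact set $K$. A \textbf{cutoff} for $(K,U)$ is a smooth $f:M\to[0,1]$ with $f=0$ on $K$ and $f=1$ outside $U$. Compact sets $K_1,\ldots,K_n$ \textbf{almost commute} if, for all open neighborhoods $U_i\supset K_i$ and every $\varepsilon>0$, there are cutoffs $f_i$ for $(K_i,U_i)$ with $\|\{f_i,f_j\}\|<\varepsilon$ for all $i,j$.
\end{definition}

For $n=2$ this says that the invariant $pb_4(K_1,M-U_1,K_2,M-U_2)$ of Buhovsky-Entov-Polterovich \cite{BEP} vanishes for all $U_1,U_2$.

\begin{theorem}\label{talmost}
Almost commuting compact subsets satisfy descent.
\end{theorem}

Let us compare with earlier work. A Mayer-Vietoris sequence for Liouville cobordisms was found by Cieliebak-Oancea \cite{CO}. The proof of Theorem \ref{tmain} in \cite{V} studies the square formed by Hamiltonians $f$, $g$, $\min(f,g)$ and $\max(f,g)$. For the last two to be smooth, $f$ and $g$ are made to agree on a carefully shaped region, which has to survive every later perturbation. This accounts for most of the length of that proof. More than two subsets are then handled by a separate induction. The extension to weakly involutive covers in \cite{V2} quotes the two subset case from \cite{V}, and the open string version of Abouzaid-Groman-Varolgunes \cite[Section 8]{AGV} again works with minima and maxima.

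We keep the central idea of \cite{V}, which is to prove acyclicity one slice at a time, by setting $T=0$ and counting constant solutions. The difference is that our Hamiltonians have the additive form
\[
H_I=H+\sum_{i\in I}a_i,\qquad a_i\geq 0,
\]
and we ask only that each periodic orbit miss the support of some $a_i$. Smoothness is automatic, and the interpolating families are explicit. The orbit condition follows from a strict inequality on Poisson brackets, so $H$ may be perturbed freely. Consequently the boundary accelerators, the constrained perturbation lemmas, the tangentialization procedure and the induction on $n$ of \cite{V} are not needed. Barriers enter only through the fact that they force almost commutativity. We prove this by averaging along a Hamiltonian flow, a device borrowed from the dynamical interpretation of $pb_4$ in \cite{BEP}. To our knowledge Theorem \ref{talmost} is new.

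\subsection{Outline of the paper}

Section \ref{s2} contains two short algebraic lemmas. Section \ref{s3} recalls the definition of the invariants and lists the standard facts of Floer theory that we use. In Section \ref{s4} we prove Theorem \ref{talmost} and then Theorems \ref{tmain} and \ref{tinv}.

The only input from \cite{V} is the construction of the objects that appear in the statements, with their independence of choices. That construction applies to all compact sets, including those for which descent fails.

\section{Algebra preparations}\label{s2}

Complexes are $\mathbb{Z}/2$-graded and defined over $\Lambda_{\geq 0}$. We put $\overline{Q}=Q/\Lambda_{>0}Q$. A complex is \textbf{contractible} if its identity map is null-homotopic.

\subsection{Reduction to the residue field}

\begin{lemma}\label{lreduce}
If $Q$ is free of finite rank and $\overline{Q}$ is acyclic, then $Q$ is contractible.
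\end{lemma}
\begin{proof}
An acyclic complex of vector spaces has a contracting homotopy. Lift one from $\overline{Q}$ to an odd map $\sigma:Q\to Q$. The chain map $\Phi=d\sigma+\sigma d$ has determinant in $1+\Lambda_{>0}$, so it is invertible. Then $\Phi^{-1}\sigma$ is a contracting homotopy of $Q$.
\end{proof}

\subsection{Completed telescopes}

The completion of a module $A$ is $\widehat{A}=\varprojlim_r A/T^rA$. The telescope \cite{AS} of a sequence of chain maps $\kappa:Q^k\to Q^{k+1}$, $k\geq 1$, is the cone of $\mathrm{id}+\kappa:\bigoplus_k Q^k\to\bigoplus_k Q^k$. We write $\widehat{tel}$ for its completion.

\begin{lemma}\label{ltel}
If every $Q^k$ is contractible, then $\widehat{tel}(Q^1\to Q^2\to\cdots)$ is acyclic.
\end{lemma}
\begin{proof}
The sum $\bigoplus_k Q^k$ is contractible. Completion is an additive functor, so it preserves contractibility and commutes with cones. Hence the completed telescope is the cone of a map between contractible complexes.
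\end{proof}

\section{Definition and basic properties}\label{s3}

\subsection{Conventions}

We set $\omega(X_H,\cdot)=dH$ and $\{f,H\}=df(X_H)$. A Hamiltonian is a smooth function on $M\times S^1$, and its \textbf{orbits} are all of its one-periodic orbits, contractible or not. We fix a compatible almost complex structure $J$ and a distance function on $M$, with $\mathrm{dist}(\cdot,\varnothing)=1$. We also fix a smooth non-decreasing function
\[
\chi:\mathbb{R}\to[0,1],\qquad \chi=0\text{ on }(-\infty,\tfrac13],\qquad \chi=1\text{ on }[\tfrac23,\infty).
\]

\subsection{Hamiltonian Floer theory}

As in \cite{V}, Floer theory is understood in the sense of Pardon \cite[Section 10]{P}. For non-degenerate $H$, the complex $CF(H)$ is freely generated over $\Lambda_{\geq 0}$ by the finitely many orbits of $H$.

Label the vertices of $[0,1]^n$ by the subsets $I\subset[n]$. A smooth family of Hamiltonians $H_x$, $x\in[0,1]^n$, is a \textbf{monotone cube} if it is constant near each vertex, non-degenerate at the vertices, and non-decreasing in each coordinate of $x$. (This is a special case of the families allowed in \cite{V}.) The face joining $I$ to $I'\supset I$ determines a map
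\[
d_{I,I'}:CF(H_I)\to CF(H_{I'}).
\]
For a vertex this is the Floer differential, and for an edge it is the continuation map. With suitable signs and degree shifts, which play no role below, $\sum\pm d_{I,I'}$ is a differential on $Q=\bigoplus_I CF(H_I)$. We call $Q$ the \textbf{total complex} of the cube.

These maps count stable Floer trajectories. A Floer trajectory is a chain of cylinders $u:\mathbb{R}\times S^1\to M$ with trees of $J$-holomorphic spheres $v$ attached. Each cylinder solves $J\partial_su=\partial_tu-X_{H_s}$, where $H_s$ runs along a path in the face with $\partial_sH_s\geq 0$. Stability means that the automorphism group is finite. The topological energy depends only on the homotopy class $\beta$ of the trajectory, and is equal to
\begin{equation}\label{eenergy}
E(\beta)=\sum_u\int\big(|\partial_su|^2+(\partial_sH_s)(u,t)\big)\,ds\,dt+\sum_v\int v^*\omega.
\end{equation}
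Every term here is non-negative. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The coefficient of $\gamma'$ in $d_{I,I'}\gamma$ is $\sum_\beta n_\beta T^{E(\beta)}$, where $n_\beta\in\mathbb{Q}$ is the virtual count of stable trajectories from $\gamma$ to $\gamma'$ in the class $\beta$. If there are none, then $n_\beta=0$. If the face is an edge and the moduli space consists of a single cylinder with bijective linearized operator, then $n_\beta\neq 0$ \cite[Section 10 and Lemma 5.2.6]{P}.
\item[(F2)] If $\gamma$ is a non-degenerate orbit of $H$, then the linearization of the Floer equation of $H$ at the solution $u(s,t)=\gamma(t)$ is bijective \cite[Lemma 2.4]{Sa}.
\item[(F3)] Non-degenerate Hamiltonians are open and dense in $C^\infty(M\times S^1)$ \cite[Section 3]{HS}.
\end{enumerate}

\subsection{Construction of the invariant}\label{sconstruction}

We recall the definitions from \cite[Sections 3.3 and 3.4]{V}. \textbf{Acceleration data} for $K_1,\ldots,K_n$ is a family of Hamiltonians parametrized by $[0,1]^n\times[1,\infty)$ with two properties.
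\begin{itemize}
\item Its restriction to $[0,1]^n\times[k,k+1]$ is a monotone cube for every integer $k\geq 1$.
\item For each $I$, the Hamiltonians $H_I^k$ at the vertices $(I,k)$ are negative on $K_I\times S^1$, and every Hamiltonian that is negative on $K_I\times S^1$ is bounded above by one of them.
\end{itemize}
Let $Q^k$ be the total complex of the slice $[0,1]^n\times\{k\}$. The faces joining consecutive slices give chain maps $Q^k\to Q^{k+1}$, and one defines
\begin{align*}
SC_M(K_I)&=\widehat{tel}\big(CF(H^1_I)\to CF(H^2_I)\to\cdots\big),\\
SC_M(K_1,\ldots,K_n)&=\widehat{tel}\big(Q^1\to Q^2\to\cdots\big).
\end{align*}
Their homologies do not depend on the choices. As a module, the second complex is $\bigoplus_I SC_M(K_I)$, up to shifts. Its differential has components from $I$ to $I'$ only when $I\subset I'$. Up to signs, these are the differential of $SC_M(K_I)$ for $I'=I$, and the chain level restriction map for $|I'|=|I|+1$.

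\section{Mayer-Vietoris property}\label{s4}

By Lemma \ref{ltel}, descent follows once we find acceleration data for which every $Q^k$ is contractible.

\subsection{Zero energy solutions}

\begin{definition}
Let $H$ be a Hamiltonian and let $a_1,\ldots,a_n:M\to[0,\infty)$ be smooth. The family
\[
H_x=H+\sum_{i=1}^n\chi(x_i)a_i,\qquad x\in[0,1]^n,
\]
is a \textbf{split cube} if each $H_I=H+\sum_{i\in I}a_i$ is non-degenerate, and for every orbit $\gamma$ of every $H_I$ there is an $i\in[n]$ such that $a_i$ vanishes near the image of $\gamma$.
\end{definition}

A split cube is in particular a monotone cube. The next proposition takes the place of \cite[Proposition 4.1.1]{V} and uses the same mechanism.

\begin{proposition}\label{psplit}
The total complex $Q$ of a split cube is contractible.
\end{proposition}
\begin{proof}
By Lemma \ref{lreduce} it suffices to show that $\overline{Q}$ is acyclic. Only trajectories of energy zero contribute to its differential. By \eqref{eenergy}, all cylinders in such a trajectory are independent of $s$ and all spheres are constant. In particular the trajectory begins and ends at the same loop. Therefore $\overline{Q}$ is a direct sum of subcomplexes
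\[
\overline{Q}_\gamma=\bigoplus_{I\subset[n]}V_I,
\]
one for each loop $\gamma$ that is an orbit of some $H_I$. Here $V_I=\mathbb{Q}\gamma$ if $\gamma$ is an orbit of $H_I$, and $V_I=0$ otherwise. The Floer differential is odd, so it vanishes on each $V_I$.

Fix $\gamma$, and choose $i$ such that $a_i$ vanishes near $\gamma$. We claim that the edge map $V_I\to V_{I\cup\{i\}}$ is an isomorphism whenever $i\notin I$. All Hamiltonians along this edge agree with $H_I$ near $\gamma$, so the two spaces are both zero or both one-dimensional. In the second case $u(s,t)=\gamma(t)$ is a continuation trajectory of energy zero, and its linearized operator is bijective by (F2). It is the only stable trajectory of energy zero from $\gamma$ to $\gamma$. Indeed, any other would contain a tree of constant spheres, or an extra $s$-independent cylinder at an end of the edge, and so would have infinitely many automorphisms. The claim follows from (F1).

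Now filter $\overline{Q}_\gamma$ by the cardinality of $I-\{i\}$, which the differential does not decrease. The associated graded complex is the direct sum of the complexes $V_I\to V_{I\cup\{i\}}$ with $i\notin I$. These are acyclic and the filtration is finite, so $\overline{Q}_\gamma$ is acyclic.
\end{proof}

\subsection{Acceleration data from cutoffs}

\begin{proposition}\label{pcofinal}
Suppose that $K_1,\ldots,K_n$ almost commute. For $I\subset[n]$, let $G_I:M\times S^1\to\mathbb{R}$ be continuous and negative on $K_I\times S^1$. Then there is a split cube such that, for every $I$, we have $H_I\geq G_I$ everywhere and $H_I<0$ on $K_I\times S^1$.
\end{proposition}
\begin{proof}
Choose $c,R>0$ such that, for all $I$, we have $G_I<-3c$ on $K_I\times S^1$ and $G_I<R-3c$ everywhere. Let $U_i$ be the open $\eta$-neighborhood of $K_i$. By compactness, we can take $\eta$ so small that $G_I<-3c$ on $U_I\times S^1$ for all $I$. Given cutoffs $f_i$ for $(K_i,U_i)$, put
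\begin{equation}\label{eformula}
a_i=R\sum_{j=1}^n\chi(f_i-f_j),\qquad F_I=3^nR\,f_1\cdots f_n+\sum_{i\in I}a_i.
\end{equation}

Clearly $F_I\geq 0$. On $K_I$ the product $f_1\cdots f_n$ vanishes, and so does every $f_i$ with $i\in I$. Hence $F_I=0$ on $K_I$. At a point outside $U_I$ we have $F_I\geq R$. Indeed, if all $f_j\geq\frac13$ there, as is automatic for $I=\varnothing$, then the first term of $F_I$ is at least $R$. Otherwise some $f_j<\frac13$, while $f_i=1$ for some $i\in I$, and then $a_i\geq R$.

By the chain rule, $\|\{f_j,F_I\}\|\leq C\max_l\|\{f_j,f_l\}\|$, where $C$ depends only on $n$, $R$ and $\chi$. Since the subsets almost commute, we can choose the cutoffs so that $\|\{f_j,F_I\}\|<\frac16$ for all $j$ and $I$. By (F3), the set of $P\in C^\infty(M\times S^1)$ for which all $2^n$ Hamiltonians
\[
H_I=F_I-2c+P
\]
are non-degenerate is open and dense. Pick such a $P$, so $C^1$-small that
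\begin{equation}\label{eslow}
\|P\|<c\qquad\text{and}\qquad\|\{f_j,H_I\}\|<\tfrac16\quad\text{for all }j,I.
\end{equation}
Then $H_I<-c$ on $K_I$. Moreover $H_I>-3c>G_I$ on $U_I$, and $H_I>R-3c>G_I$ outside $U_I$.

We have $H_I=H_\varnothing+\sum_{i\in I}a_i$, so it remains to check the orbit condition. Let $\gamma$ be an orbit of some $H_I$, and choose $i\in[n]$ with $f_i(\gamma(0))$ minimal. By \eqref{eslow}, $|f_j(\gamma(t))-f_j(\gamma(0))|<\frac16$ for all $j$ and all $t\in[0,1]$. Thus $\gamma$ lies in the open set $\bigcap_j\{f_i-f_j<\frac13\}$, on which $a_i$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{talmost}]
Put $H_I^0=-1$. For $k\geq 1$, let $H^k_x$ be the split cube that Proposition \ref{pcofinal} provides for
\[
G_I=\max\Big(H_I^{k-1},\ k\,\mathrm{dist}(\cdot,K_I)-\tfrac1k\Big).
\]
The $H^k_I$ are non-decreasing in $k$ and negative on $K_I\times S^1$. Any Hamiltonian that is negative on $K_I\times S^1$ is bounded, and is less than a negative constant near $K_I\times S^1$. For large $k$ it therefore lies below $k\,\mathrm{dist}(\cdot,K_I)-\frac1k$, and so below $H_I^k$.

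Join the slices by
\[
H_{(x,k+y)}=(1-\chi(y))H^k_x+\chi(y)H^{k+1}_x,\qquad y\in[0,1].
\]
This family is constant near the vertices and non-decreasing in each $x_i$. It is non-decreasing in $y$ because $H^{k+1}_x-H^k_x$ is an affine function of $(\chi(x_1),\ldots,\chi(x_n))\in[0,1]^n$ that is non-negative at the vertices. We have obtained acceleration data whose slices are split cubes. By Proposition \ref{psplit} and Lemma \ref{ltel}, $SC_M(K_1,\ldots,K_n)$ is acyclic.
\end{proof}

\subsection{Barriers}

No more Floer theory is needed. The role of a barrier is to supply the invariant sets in the next lemma.

\begin{lemma}\label{laverage}
For $i=1,2$, let $U_i$ be an open neighborhood of a compact set $K_i$, and let $p_i:M\to\mathbb{R}$ be smooth, with $p_i\leq 0$ on $K_i$ and $p_i\geq 1$ outside $U_i$. Put $g_i=\chi(p_i)$ and $h=\frac12(g_1+g_2)$. Suppose that the Hamiltonian flow $\phi^t$ of $h$ preserves the set $\{p_1=p_2=c\}$ for every $c\in[\frac13,\frac23]$. Then there are cutoffs $f_i$ for $(K_i,U_i)$ with $\|\{f_1,f_2\}\|$ arbitrarily small.
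\end{lemma}
\begin{proof}
The remaining points of $\{p_1=p_2\}$ are critical points of $h$. So the flow preserves all of $\{p_1=p_2\}$, and the sign of $p_1-p_2$ is constant along each trajectory. This sign is $\pm$ on the compact set $A_\pm=\{\pm(g_1-g_2)\geq\frac13\}$. Hence, for any $L>0$, the two compact sets $\bigcup_{0\leq t\leq L}\phi^t(A_\pm)$ are disjoint. Choose a smooth $w:M\to[-\frac16,\frac16]$ that equals $\pm\frac16$ on them, and define
\[
v=\frac1L\int_0^Lw\circ\phi^t\,dt,\qquad f_1=\chi(h+v),\qquad f_2=\chi(h-v).
\]
Then $|v|\leq\frac16$, $v=\pm\frac16$ on $A_\pm$, and $\{v,h\}=(w\circ\phi^L-w)/L$. Therefore
\[
\|\{f_1,f_2\}\|\leq 2\|\chi'\|^2\,\|\{v,h\}\|\leq\frac{2\|\chi'\|^2}{3L},
\]
which tends to $0$ as $L\to\infty$.

We check that $f_1$ is a cutoff. On $K_1$ we have $g_1=0$. If $g_2\geq\frac13$, the point lies in $A_-$ and $h+v\leq\frac12-\frac16$. If not, $h+v\leq\frac16+\frac16$. In both cases $f_1=0$. Outside $U_1$ we have $g_1=1$. If $g_2\leq\frac23$, the point lies in $A_+$ and $h+v\geq\frac12+\frac16$. If not, $h+v\geq\frac56-\frac16$. In both cases $f_1=1$. Exchanging the indices and replacing $v$ by $-v$ gives the same for $f_2$.
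\end{proof}

\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{tmain}]
We show that $K_1,K_2$ almost commute. Let $U_i\supset K_i$ be open. By compactness there is a $k$ such that $D_i:=D_i^k$ lies in $U_i$ for $i=1,2$. Identify the barrier $Z\times[-\epsilon,\epsilon]$ of this pair with its image. Choose smooth functions $p_i$ on $M$ that are negative in the interior of $D_i$, positive outside $D_i$, and have $dp_i\neq 0$ along $\partial D_i$.

Along $Z$ we have $p_i=0$ and $\partial_rp_i>0$. After decreasing $\epsilon$, we can thus write $p_i=re^{\lambda_i}$ on the barrier, with $\lambda_i$ smooth. Extend $\lambda_i$ to $M$ and replace $p_i$ by $e^{-\lambda_i}p_i$. Now
\[
p_1=p_2=r\quad\text{on the barrier.}
\]
By transversality $d(p_1-p_2)\neq 0$ along $Z$, so $S=\{p_1=p_2\}$ is a hypersurface near $Z$. It contains the barrier, which has the same dimension. After decreasing $\epsilon$ again, $N=Z\times(-\epsilon,\epsilon)$ is therefore open in $S$. The function $p_1$ has no zero on the compact set $S-N$, since $S\cap\{p_1=0\}=Z$. Also, $p_i$ is positive on the compact set $M-U_i$. Choose $\delta\in(0,\epsilon)$ such that $|p_1|>\delta$ on $S-N$ and $p_i\geq\delta$ outside $U_i$. Then
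\[
\{p_1=p_2=r\}=Z\times\{r\}\qquad\text{for }|r|\leq\delta.
\]
If $Z$ is empty, so are both sides.

Any smooth function of $p_1,p_2$ is constant on the closed coisotropic submanifold $Z\times\{r\}$. Its Hamiltonian vector field is thus tangent to $Z\times\{r\}$, and its flow preserves $Z\times\{r\}$. Hence Lemma \ref{laverage} applies to $p_1/\delta$ and $p_2/\delta$. So $K_1,K_2$ almost commute, and they satisfy descent by Theorem \ref{talmost}.

To get the exact triangle, let $W\subset SC_M(K_1,K_2)$ be the subcomplex formed by the summands with $I\neq\varnothing$. By Section \ref{sconstruction}, up to shifts and signs, $W$ is the cone of the restriction map $SC_M(K_1)\oplus SC_M(K_2)\to SC_M(K_1\cap K_2)$, and the quotient by $W$ is $SC_M(K_1\cup K_2)$. By descent, the connecting map $SH_M(K_1\cup K_2)\to H(W)$ is an isomorphism. Its composition with $H(W)\to SH_M(K_1)\oplus SH_M(K_2)$ is given by restriction, up to signs. Substituting this isomorphism into the long exact sequence of the cone $W$ gives the triangle.
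\end{proof}

\subsection{Involutive systems}

\begin{proof}[Proof of Theorem \ref{tinv}]
Let $U_i$ be an open neighborhood of $\pi^{-1}(Y_i)$. The compact set $\pi(M-U_i)$ is disjoint from $Y_i$, so there is a smooth function $B\to[0,1]$ that equals $0$ on $Y_i$ and $1$ on $\pi(M-U_i)$. The pullbacks of these functions are Poisson commuting cutoffs, and Theorem \ref{talmost} applies.
\end{proof}

\begin{remark}
Theorem \ref{talmost} also covers commutativity in the $C^0$ sense. Let $K_i=\{p_i\leq 0\}$, where the $p_i$ are uniform limits of smooth functions $p_i^k$ with $\|\{p_i^k,p_j^k\}\|\to 0$. Given $U_i\supset K_i$, choose $\delta>0$ with $p_i\geq\delta$ outside $U_i$. For large $k$ the functions $\chi(p_i^k/\delta)$ are cutoffs, and their brackets tend to zero. So $K_1,\ldots,K_n$ satisfy descent.
\end{remark}

Finally, we treat the barriers with singular slices of \cite[Theorem 4.8.1]{V}, under the hypothesis that the argument there uses.

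\begin{theorem}\label{tsingular}
Let $K_1,K_2\subset M$ be compact. Suppose that for all open $U_i\supset K_i$ there are
\begin{itemize}
\item a smooth map $p=(p_1,p_2):M\to\mathbb{R}^2$ with $K_i\subset\{p_i\leq 0\}\subset U_i$, and
\item a smooth curve $\Gamma\subset\mathbb{R}^2$ that runs through the origin from the open third quadrant into the open first quadrant,
\end{itemize}
such that the fibers of $p$ over $\Gamma$ are preserved by the Hamiltonian flows of all smooth functions of $p_1,p_2$. Then $K_1,K_2$ satisfy descent.
\end{theorem}
\begin{proof}
Rescale $p$ and $\Gamma$ so that $p_i\geq 1$ outside $U_i$. There is a diffeomorphism $\Psi$ of the plane, supported in $(0,1)^2$, that takes a short subarc of $\Gamma$ onto the segment from $(\frac13,\frac13)$ to $(\frac23,\frac23)$. Apply Lemma \ref{laverage} to $\Psi\circ p$, and then Theorem \ref{talmost}.
\end{proof}

\begin{remark}
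The hypothesis is stated in \cite{V} as $\{p_1,p_2\}=0$ on $p^{-1}(\Gamma)$, and invariance of the fibers is inferred from it. The inference is valid if $p$ is transverse to $\Gamma$, or if the bracket vanishes near $p^{-1}(\Gamma)$, but some such assumption is needed. Indeed, let $K_1,K_2$ be arbitrary, and let $q_i\geq 0$ be smooth with zero set $K_i$. For $\tau>0$ put $\psi(u)=u^3/(u^2+\tau^2)$, and let $p_1,p_2$ be the two functions
\[
\tfrac12\big(q_1+q_2\pm\psi(q_1-q_2)\big)-\tau.
\]
Then $|p_i-(q_i-\tau)|\leq\tau/4$, so the sets $\{p_i\leq 0\}$ are neighborhoods that shrink to $K_i$ as $\tau\to 0$. The bracket $\{p_1,p_2\}=\psi'(q_1-q_2)\{q_1,q_2\}$ vanishes on the preimage of the diagonal. Thus every pair satisfies the bare vanishing condition, although some pairs fail descent \cite[Section 1.3]{V}. This does not affect Theorems \ref{tmain} and \ref{tinv}.
\end{remark}

\end{document}
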